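# A short Riccati proof of the spectral theorems for Dirac operators of Wigner–von Neumann type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gwaltney proved two main theorems on half-line Dirac operators whose data are sums of decaying oscillations with $L^p$ amplitudes. For finite sums, the singular spectrum lies in an explicit finite set. For infinite sums with $\ell^\alpha$ coefficients, it is carried by a set of Hausdorff dimension at most $(p-2)\alpha$. We prove both by one short argument: we write down a function that solves the Riccati equation up to an integrable error. The argument also improves the dimension bound to $(p-1)\alpha/2$.

## 1. Introduction

Fix an odd integer $p=2n+1\ge 3$. Let $J$ be finite or countable, and let
$$
\varphi(x)=\sum_{j\in J}c_j e^{-i\lambda_jx}\gamma_j(x),\qquad x>0,
$$
where $c_j\in\mathbb C\setminus\{0\}$, $\lambda_j\in\mathbb R$ and $\gamma_j:(0,\infty)\to\mathbb C$. Assume that
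$$
\sup_j\operatorname{Var}\gamma_j<\infty,\qquad \sup_j\|\gamma_j\|_p<\infty,\qquad \sum_j|c_j|^\alpha<\infty\ \text{ for some }\alpha\in(0,1/n). \tag{1}
$$
Variations and norms are taken over $(0,\infty)$. The last condition is automatic when $J$ is finite.

Each $\gamma_j$ has a limit at infinity, and this limit is $0$ because $\gamma_j\in L^p$. Hence $\|\gamma_j\|_\infty\le\operatorname{Var}\gamma_j$. Since $\sum|c_j|<\infty$, the function $\varphi$ is bounded.

For $|\omega|=1$, the Dirac operator
$$
\Lambda=\begin{pmatrix}i&0\\0&-i\end{pmatrix}\frac{d}{dx}+\begin{pmatrix}0&\varphi\\ \bar\varphi&0\end{pmatrix}
$$
is self-adjoint on $\{(u,v)\in H^1((0,\infty);\mathbb C^2):\omega u(0)+\bar\omega v(0)=0\}$. The real form $L_\varphi$ also used in [G] is conjugate to $\Lambda$ by a constant unitary matrix. The eigenvalue equation at energy $E$ is
$$
u'=-iEu+i\varphi v,\qquad v'=iEv-i\bar\varphi u. \tag{2}
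$$

Let $\mu$ be the spectral measure of $\Lambda$; its definition is recalled in Section 4. Let $\mathcal U$ be the set of real $E$ for which (2) has an unbounded solution. Finally, put
$$
S_p=\Big\{\tfrac12\big(\lambda_{j_1}-\lambda_{j_2}+\lambda_{j_3}-\dots+\lambda_{j_{2m-1}}\big):\ 1\le m\le n,\ j_1,\dots,j_{2m-1}\in J\Big\}.
$$

**Theorem.** *Assume (1).*

**(a)** *If $J$ is finite, then $\mathcal U\subset S_p$.*

**(b)** *In general, $\dim_H\mathcal U\le n\alpha=\frac{p-1}{2}\,\alpha$.*

**(c)** *For every $\omega$, the measure $\mu$ and Lebesgue measure are mutually absolutely continuous on $\mathbb R\setminus\mathcal U$.*

*Consequently $\mathbb R$ is an essential support of the absolutely continuous spectrum, $\sigma_{\rm ac}(\Lambda)=\mathbb R$, and the singular part of $\mu$ is carried by a set of dimension at most $n\alpha$. If $J$ is finite, then $\mu$ is equivalent to Lebesgue measure on $\mathbb R\setminus S_p$, there is no singular continuous spectrum, and all eigenvalues lie in the finite set $S_p$.*

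### Previous results

Harris and Lutz [HL] treated decaying oscillatory potentials by asymptotic integration. Behncke [B] proved absolute continuity off a finite resonance set for classes of such Dirac and Schrödinger operators. Lukić treated bounded-variation amplitudes in $L^p$, for arbitrary $p$, for orthogonal polynomials and Schrödinger operators. Finite sums are covered in [L1, L2] and infinite sums in [L3].

For the operators above, the best results I know are the two main theorems of Gwaltney [G]:

- [G, Theorem 1.2] is the spectral conclusion above for finite $J$.
- [G, Theorem 1.5] assumes $\alpha<1/(p-2)$. It gives $\dim_H\mathcal U\le(p-2)\alpha$ and the statement about the essential support.

The only proof I know in this generality is the one in [G], which follows Lukić's method. It repeatedly integrates the Prüfer equations by parts. This creates higher harmonics of the Prüfer angle, whose coefficients are two doubly indexed families of symmetrized rational functions. Convolution identities are then needed to show that the spurious poles of these functions are removable. The zeroth harmonic requires a combinatorial cancellation for finite sums and a separate Wronskian argument for infinite sums.

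### What is new

1. **A shorter proof of both theorems.** Lemma 1 and Proposition 2 replace all the steps just described, and they treat finite and infinite sums together. No higher harmonics or spurious poles arise, and nothing is symmetrized. The only cancellation needed is the one between formulas (4) and (5).

2. **A stronger bound.** We have $n\le p-2$, with strict inequality for $p\ge5$. So the Theorem contains both main theorems of [G]. For $p\ge5$ it lowers the dimension bound and allows a larger range of $\alpha$.

I do not claim that the bound $n\alpha$ is sharp. The example of an embedded eigenvalue in [G, Theorem 1.3] complements the two main theorems and is not reproved here.

Several ingredients have precedents. The substitution in Lemma 1 is of Harris–Lutz type. Series solutions of a Riccati equation were used for Wigner–von Neumann Sturm–Liouville problems at large energies in [GHR]. Up to signs and labelling, the recursion (7) is that of the functions $h_I$ in [G], which are adapted from [L3]. Here it is read off directly from the Riccati equation. The use of Frostman measures follows [L3]. Part (c) is a known principle [GP, B, St], and we include a direct proof along the lines of Simon [Si].

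Apart from elementary analysis, we use only Frostman's lemma and basic facts about the Weyl function. Both are stated in Section 4.

## 2. A criterion for bounded solutions

For real $E$ write $\eta=2E$. For a solution of (2), the ratio $w=u/v$ satisfies the Riccati equation $w'+i\eta w=i\varphi+i\bar\varphi w^2$. A decaying approximate solution of this equation controls all solutions of (2).

**Lemma 1.** *Suppose that $w$ is locally absolutely continuous, $w(x)\to0$ as $x\to\infty$, and*
$$
\rho:=w'+i\eta w-i\varphi-i\bar\varphi w^2\in L^1(0,\infty). \tag{3}
$$
*Then all solutions of (2) are bounded.*

*Proof.* If $u'=-iEu+i\varphi\bar u$, then $(u,\bar u)$ solves (2). The initial values $u(0)=1$ and $u(0)=i$ give a basis of solutions of (2), so it suffices to bound these two functions $u$. By uniqueness, neither vanishes anywhere.

Put $y=u-w\bar u$. Differentiate, and substitute for $w'$ from (3):
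$$
y'=(-iE+i\bar\varphi w)\,y-\rho\bar u, \tag{4}
$$
$$
(1-|w|^2)'=2\operatorname{Re}(i\bar\varphi w)\,(1-|w|^2)-2\operatorname{Re}(\rho\bar w). \tag{5}
$$
In (5) we used $\operatorname{Re}(i\varphi\bar w)=-\operatorname{Re}(i\bar\varphi w)$.

Choose $x_0$ so that $|w|\le\frac12$ on $[x_0,\infty)$. There $|y|\ge|u|/2>0$. The terms $2\operatorname{Re}(i\bar\varphi w)$ coming from (4) and (5) cancel in the following logarithmic derivative:
$$
\frac{d}{dx}\log\frac{|y|^2}{1-|w|^2}
=2\operatorname{Re}\Big[\rho\Big(\frac{\bar w}{1-|w|^2}-\frac{\bar u}{y}\Big)\Big]\le 6|\rho|.
$$
Since $\rho\in L^1$, the function $y$ is bounded on $[x_0,\infty)$. Hence $u$ is bounded. ∎

## 3. An approximate solution of the Riccati equation

A *word* is a sequence $t=j_1j_2\cdots j_k$ of elements of $J$ of **odd** length $|t|=k$. With signs and complex conjugations alternating, put
$$
\lambda_t=\lambda_{j_1}-\lambda_{j_2}+\dots+\lambda_{j_k},\qquad c_t=c_{j_1}\bar c_{j_2}\cdots c_{j_k}.
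$$
If $r,s$ are words and $j\in J$, the concatenation $rjs$ is a word. It satisfies $\lambda_{rjs}=\lambda_r-\lambda_j+\lambda_s$ and $c_{rjs}=c_r\bar c_jc_s$.

Let $W$ be the set of words of length at most $p-2=2n-1$, so that $S_p=\{\lambda_t/2:t\in W\}$. Define
$$
D(\eta)=\sum_{t\in W}\frac{|c_t|^{1/n}}{|\eta-\lambda_t|}\in[0,\infty],
$$
where a term with zero denominator equals $\infty$.

**Proposition 2.** *If $D(\eta)<\infty$, then all solutions of (2) at $E=\eta/2$ are bounded.*

*Proof.* We construct a function $w$ as in Lemma 1. All words below have length less than $2p$. The constants in $\lesssim$ may depend on $\eta$, $p$ and the data, but not on the words or indices.

**Step 1: smoothing the amplitudes.** For $\delta>0$,
$$
\int_0^\infty|\gamma_j(x+\delta)-\gamma_j(x)|\,dx=\int_0^\delta\sum_{k\ge0}\big|\gamma_j(x+(k+1)\delta)-\gamma_j(x+k\delta)\big|\,dx\le\delta\operatorname{Var}\gamma_j .
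$$
Let $g_j(x)=\int_0^1\gamma_j(x+\delta)\,d\delta$. This function is Lipschitz and tends to $0$, and $g_j'(x)=\gamma_j(x+1)-\gamma_j(x)$ almost everywhere. So both $\|g_j'\|_1$ and $\|g_j-\gamma_j\|_1$ are at most $\operatorname{Var}\gamma_j$. Averaging does not increase the $L^p$ or $L^\infty$ norm.

For a word $t=j_1\cdots j_k$ put
$$
g_t=g_{j_1}\bar g_{j_2}\cdots g_{j_k},\qquad \beta_t=c_te^{-i\lambda_tx}g_t ,
$$
and let $\psi=\sum_j\beta_j$. Then $\beta_{rjs}=\beta_r\bar\beta_j\beta_s$, and $\varphi-\psi\in L^1$. The product rule and Hölder's inequality give
$$
\|g_t\|_\infty+\|g_t'\|_1\lesssim1,\qquad\text{and}\qquad\|g_t\|_1\lesssim1\ \text{ if }|t|\ge p. \tag{6}
$$

**Step 2: the coefficients.** Since $D(\eta)<\infty$, we have $\eta\ne\lambda_t$ for all $t\in W$. Define numbers $h_t$, $t\in W$, by
$$
(\eta-\lambda_t)\,h_t=\begin{cases}1,&|t|=1,\\[2pt] \displaystyle\sum_{t=rjs}h_rh_s,&|t|\ge3.\end{cases} \tag{7}
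$$
The sum runs over the $(|t|-1)/2$ ways to split $t$ into a word, a letter and a word. We claim that for $|t|=2m-1$ with $1\le m\le n$,
$$
|h_t|\lesssim\frac{|c_t|^{-(m-1)/n}}{|\eta-\lambda_t|}\lesssim|c_t|^{-m/n}. \tag{8}
$$

The second inequality holds because each term of the series $D(\eta)$ is at most $D(\eta)$. We prove the first by induction on $m$. The case $m=1$ is the definition. For $m\ge2$, consider a splitting $t=rjs$ with $|r|=2a-1$ and $|s|=2b-1$. Then $a,b\le m-1$. Since the coefficients $c_j$ are bounded, the induction hypothesis gives
$$
|h_rh_s|\lesssim|c_r|^{-a/n}|c_s|^{-b/n}\lesssim|c_rc_s|^{-(m-1)/n}\lesssim|c_t|^{-(m-1)/n}.
$$
Inserting this in (7) proves (8).

As $m\le n$, the first inequality in (8) yields $|h_tc_t|\lesssim|c_t|^{1/n}/|\eta-\lambda_t|$. Therefore
$$
A:=\sum_{t\in W}|h_tc_t|\lesssim D(\eta)<\infty. \tag{9}
$$

**Step 3: the function $w$.** Put
$$
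w=\sum_{t\in W}h_t\beta_t .
$$
By (6) and (9) the series converges absolutely and uniformly. So $w$ is bounded and tends to $0$. For each word,
$$
\beta_t'+i\eta\beta_t=i(\eta-\lambda_t)\beta_t+c_te^{-i\lambda_tx}g_t'.
$$
Multiply by $h_t$, sum over $W$, and use (7):
$$
w'+i\eta w=i\psi+i\!\!\sum_{\substack{r,s\in W,\ j\in J\\ |rjs|\le p-2}}\!\!h_rh_s\beta_{rjs}+\sum_{t\in W}h_tc_te^{-i\lambda_tx}g_t'. \tag{10}
$$
By (6) and (9), the series for $\psi$ and the middle series converge absolutely in $L^\infty$, and the last series converges absolutely in $L^1$. This justifies termwise differentiation and shows that $w$ is locally absolutely continuous.

Without the restriction on $|rjs|$, the middle sum in (10) would be exactly $\bar\psi w^2$. Lengths are odd, so the omitted words have length at least $p$. Thus
$$
w'+i\eta w-i\psi-i\bar\psi w^2=\sum_{t\in W}h_tc_te^{-i\lambda_tx}g_t'-i\!\!\sum_{\substack{r,s\in W,\ j\in J\\ |rjs|\ge p}}\!\!h_rh_s\beta_{rjs}.
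$$
By (6), the right side has $L^1$ norm $\lesssim A+A^2\sum_j|c_j|<\infty$. Replacing $\psi$ by $\varphi$ changes the left side by an $L^1$ function, because $w$ is bounded. So (3) holds, and Lemma 1 applies. ∎

## 4. Proof of the Theorem

**Proof of (a).** If $J$ is finite, then $W$ is finite, so $D(2E)<\infty$ for every $E\notin S_p$. Apply Proposition 2. ∎

**Proof of (b).** Put $\theta=n\alpha<1$. By Proposition 2, it suffices to show that the Borel set $Z=\{\eta:D(\eta)=\infty\}$ has dimension at most $\theta$.

We use Frostman's lemma [M, Theorem 8.8]: a Borel subset of $\mathbb R$ of Hausdorff dimension greater than $d$ carries a probability measure $\nu$ with $\nu(I)\le C|I|^d$ for all intervals $I$.

Suppose that $\dim_HZ>d>\theta$, and take such a measure $\nu$ on $Z$. For every $\lambda\in\mathbb R$,
$$
\int\frac{d\nu(\eta)}{|\eta-\lambda|^\theta}\le1+\int_1^\infty C\,(2\xi^{-1/\theta})^d\,d\xi=:C'<\infty .
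$$
Since $(\sum a_t)^\theta\le\sum a_t^\theta$ for nonnegative $a_t$,
$$
\int D^\theta\,d\nu\le C'\sum_{t\in W}|c_t|^\alpha=C'\sum_{m=1}^n\Big(\sum_j|c_j|^\alpha\Big)^{2m-1}<\infty .
$$
This is impossible, because $D=\infty$ on $Z$ and $\nu(Z)=1$. ∎

**Proof of (c).** We recall the standard facts from Weyl theory [We]. For $\operatorname{Im}z>0$, equation (2) with $z$ in place of $E$ has a nonzero $L^2$ solution $\Psi=(u,v)$, unique up to a constant factor. The Weyl function
$$
M(z)=i\,\frac{\bar\omega v(0)-\omega u(0)}{\bar\omega v(0)+\omega u(0)}
$$
is a Herglotz function, and $\mu$ is its representing measure. The operator $\Lambda$ is unitarily equivalent to multiplication by $E$ in $L^2(\mu)$.

As for any Herglotz function [T, Chapter 3], the absolutely continuous part of $\mu$ has density $\pi^{-1}\operatorname{Im}M(E+i0)$. The singular part is carried by the set where $\operatorname{Im}M(E+i\varepsilon)\to\infty$ as $\varepsilon\downarrow0$. It therefore suffices to show that, for each $E\notin\mathcal U$, the quantity $\operatorname{Im}M(E+i\varepsilon)$ stays bounded away from $0$ and $\infty$.

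Let $T(x)$ be the fundamental matrix of (2) at $E$, with $T(0)=I$, and let $K=\sup_x\|T(x)\|$. As $K$ is lower semicontinuous in $E$, the set $\mathcal U=\{K=\infty\}$ is Borel. Fix $E\notin\mathcal U$. The system is trace free, so $\det T=1$ and $\|T^{-1}\|=\|T\|\le K$.

For $z=E+i\varepsilon$, the function $Y=T^{-1}\Psi$ satisfies $Y'=\varepsilon T^{-1}\operatorname{diag}(1,-1)\,TY$. Hence $|Y'|\le\varepsilon K^2|Y|$, and
$$
|\Psi(x)|\ge K^{-1}|Y(x)|\ge K^{-1}e^{-\varepsilon K^2x}|\Psi(0)|.
$$
Equation (2) at $z$ also gives $(|v|^2-|u|^2)'=-2\varepsilon|\Psi|^2$. Integrate this over $(0,\infty)$. The boundary term at infinity vanishes because $\Psi\in L^2$, so
$$
\frac{2\operatorname{Im}M(z)}{1+|M(z)|^2}=\frac{|v(0)|^2-|u(0)|^2}{|\Psi(0)|^2}=\frac{2\varepsilon}{|\Psi(0)|^2}\int_0^\infty|\Psi|^2\,dx\ge K^{-4}.
$$
Thus $\frac12K^{-4}\le\operatorname{Im}M(E+i\varepsilon)\le2K^4$ for all $\varepsilon>0$. ∎

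The remaining assertions follow from (c). By (b), the set $\mathcal U$ has dimension at most $n\alpha<1$ and so has Lebesgue measure zero. When $J$ is finite, (a) places $\mathcal U$ in the finite set $S_p$, which can carry only point masses. ∎
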